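\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Tr{\mathrm{Tr}\,}
\newcommand{\vect}[1]{\mathbf{#1}}

\begin{document}

\title{Many-body gap and phase slaving for Bose-Fermi systems with broken time reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the BCS approximation, fermions that tunnel with complex amplitudes and exchange pairs with a molecular condensate adopt the phase of the condensate, and they pass from a gapless to a gapped superfluid as the coupling grows. We treat the interacting fermions without approximation. For a plane-wave condensate in a triangular lattice we prove, under an explicit nondegeneracy condition, that every attraction $U>0$ raises the gap strictly above its noninteracting value, uniformly in the volume. The gapped, slaved phase therefore extends into a region where free fermions are gapless and the Lee-Yang theorem does not apply. For an arbitrary lattice and arbitrary condensate phases we also find the optimal threshold, in terms of the band edges, above which the fermions are gapped for all $U$ and slaved at all temperatures.
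\end{abstract}

\maketitle

\section{Introduction}

Optical lattices allow one to choose both the rate at which atoms tunnel and the phase they pick up on the way. Fast periodic shaking renormalizes the tunneling amplitudes and can reverse their sign \cite{eckardt05}. In a triangular lattice this produces frustration, which has been observed with bosons in the classical regime \cite{struck11} and across the Mott transition \cite{hasan25}. If the shaking breaks time-reversal invariance, the amplitudes become complex \cite{sacha12,struck12}. For fermions, shaking has been proposed as a route to pairing at nonzero momentum \cite{zheng15}.

Sacha, Targo\'nska and Zakrzewski \cite{sacha12} coupled attractive fermions in such a lattice to a condensate of dimers. Within the Bardeen-Cooper-Schrieffer (BCS) approximation they found a solution whose pairing function follows the phase of the condensate. It is gapless at weak boson-fermion coupling and gapped at strong coupling, and attraction helps to open the gap. That this solution is the BCS ground state was checked numerically for one set of parameters.

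Exact statements are harder to obtain, because spin reflection positivity \cite{lieb89} requires real tunneling. Stability theorems for free fermions need an interaction that is small compared with an existing gap \cite{hastings19,deroeck19}. Expansions about the atomic limit need small tunneling \cite{datta96,yarotsky06,mott26}. The strongest tool at intermediate coupling is the Lee-Yang theorem \cite{lee52}, recently extended to fermions by Rayudu, Misawa, Zhao and Takahashi \cite{rmzt26}, together with the fact that an absence of zeros implies a gap \cite{guerra75,rayudu26,bravyi26}. The hypothesis of that theorem does not involve the strength of the attraction. It must therefore fail once the free fermions become gapless, and it cannot show that attraction helps.

In the following we go past this limit. Section~\ref{tools} prepares the Lee-Yang tools in the form we need, and we claim no novelty for them. Section~\ref{arbitrary} applies them to an arbitrary lattice and gives explicit bounds on the gap and on the slaving. Section~\ref{triangular} contains the main result, Eq.~(\ref{main}), which covers the lattice and the condensate of Ref.~\cite{sacha12}. Its proof joins the Lee-Yang region to a distant perturbative region by means of Bochner's tube theorem. The physical system need not belong to either region.

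\section{Fermions coupled to a molecular condensate}
\label{tools}

\subsection{Hamiltonian and local pairing axes}

Let us begin with any finite lattice of $N_s$ sites and the Hamiltonian
\be
\hat H=-\sum_{ij\sigma}(J_{ij}+\mu\delta_{ij})\hat a^\dagger_{i\sigma}\hat a_{j\sigma}
-U\sum_i\left(\hat n_{i\uparrow}-\tfrac12\right)\left(\hat n_{i\downarrow}-\tfrac12\right)
+D\sum_i\left(e^{i\theta_i}\hat a^\dagger_{i\uparrow}\hat a^\dagger_{i\downarrow}+{\rm h.c.}\right).
\label{ham}
\ee
Here ${\cal J}=(J_{ij})$ is Hermitian and $U\ge0$. The condensate $\sqrt{n_B}e^{i\theta_i}$ is a given classical field, and $D=\gamma\sqrt{n_B}>0$, where $\gamma$ is the conversion amplitude. Apart from a shift of $\mu$ by $U/2$, this is the model of Ref.~\cite{sacha12} before the BCS approximation is made. The gap $g$ is the difference between the two lowest eigenvalues of $\hat H$ on the whole Fock space, counted with multiplicity. Thus $g>0$ includes uniqueness of the ground state. For an operator $A$ we write $\Re A=(A+A^\dagger)/2$.

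With $\hat\Psi_i=(\hat a_{i\uparrow},\hat a^\dagger_{i\downarrow})^T$ we have, up to a constant,
\be
\hat H=\hat\Psi^\dagger{\cal H}\hat\Psi+\frac U2\sum_i\hat\pi_i,\qquad
{\cal H}=\begin{pmatrix}-{\cal J}-\mu&De^{i\theta}\\ De^{-i\theta}&{\cal J}^T+\mu\end{pmatrix},
\label{nambu}
\ee
where $\hat\pi_i=(\hat n_{i\uparrow}-\hat n_{i\downarrow})^2$ projects on single occupancy.

Let $\boldsymbol\tau$ be the Pauli matrices acting on the spinor index, as in Anderson's pseudospin picture \cite{anderson58}. We choose a unit vector $\vect n_i$ at each site and a matrix $u_i\in SU(2)$ with $u_i^\dagger(\vect n_i\cdot\boldsymbol\tau)u_i=\tau_z$. New fermions are defined by $\hat\Psi_i=u_i\hat\Xi_i$, where $\hat\Xi_i=(\hat c_{i\uparrow},\hat c^\dagger_{i\downarrow})^T$. This rotation preserves $\hat\Psi_i^\dagger\hat\Psi_i$ and hence $\hat\pi_i$, so the interaction has the same form for every choice of axes. We put $\hat\nu_{i\sigma}=\hat c^\dagger_{i\sigma}\hat c_{i\sigma}$ and $\hat N=\sum_{i\sigma}\hat\nu_{i\sigma}$. ``Vacuum'' will always mean the state with $\hat N=0$.

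\subsection{Zeros of the partition function}

Let $\cal M$ be a complex $2N_s\times2N_s$ matrix and $\hat H_{\cal M}=\hat\Xi^\dagger{\cal M}\hat\Xi+\frac U2\sum_i\hat\pi_i$. For all $U\ge0$, $\beta>0$ and $|z|\le1$,
\be
\Re(\tau_z{\cal M})>0\quad\Longrightarrow\quad
\Tr\big(z^{\hat\nu_{i\sigma}}e^{-\beta\hat H_{\cal M}}\big)\ne0 .
\label{ly}
\ee
This is a version of the theorem of Ref.~\cite{rmzt26}. We give a short proof, which combines an indefinite form familiar from sign-free Monte Carlo methods \cite{wei24} with the ferromagnetic step of Refs.~\cite{asano70,suzuki71}.

Divide $\beta$ into $n$ slices, set $U=0$ for the moment, and insert $\prod_{i\sigma}z_{i\sigma l}^{\hat\nu_{i\sigma}}$ after slice $l$. The trace is a polynomial $p$ that is affine in each variable. For nonzero variables the free-fermion trace formula gives
\[
p=\prod_{il}z_{i\downarrow l}\;\det\Big(1+\prod_lZ_le^{-\beta{\cal M}/n}\Big),\qquad
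Z_l={\rm diag}(z_{i\uparrow l},z^{-1}_{i\downarrow l}).
\]
Hence $p$ is, up to sign and for all values of the variables, the determinant of the linear system
\[
x_{l+1}^{i\uparrow}=z_{i\uparrow l}\,y_l^{i\uparrow},\qquad
z_{i\downarrow l}\,x_{l+1}^{i\downarrow}=y_l^{i\downarrow},\qquad x_{n+1}=-x_1,
\]
where $y_l=e^{-\beta{\cal M}/n}x_l$. Put $[x]=x^\dagger\tau_zx$. If all $|z_{i\sigma l}|\le1$, then $[x_{l+1}]\le[y_l]$. The hypothesis in (\ref{ly}) gives $[y_l]<[x_l]$ unless $x_l=0$. Since $[x_{n+1}]=[x_1]$, the system has only the trivial solution. Thus $p\ne0$ on the closed unit polydisk.

Now restore the interaction at one site and in one slice. In the two corresponding variables $p=p_0+p_1z+p_2z'+p_3zz'$, and the interaction multiplies $p_1$ and $p_2$ by $r=e^{-\beta U/2n}\le1$. Such a polynomial has no zeros for $|z|,|z'|\le1$ exactly when $|p_0+p_1z|>|p_2+p_3z|$ on the closed disk. By the maximum principle this means
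\be
|p_0|>|p_1|,\qquad A+B>2|p_0^*p_1-p_2^*p_3|,
\label{bidisk}
\ee
where $A=|p_0|^2-|p_3|^2$ and $B=|p_1|^2-|p_2|^2$. Exchanging $z$ and $z'$ shows that also $A>B$, so $A>|B|$. Therefore
\[
A+r^2B-r(A+B)=(1-r)(A-rB)\ge0,
\]
and (\ref{bidisk}) survives the multiplication by $r$.

We repeat this for all sites and slices and let $n\to\infty$. The limit is an analytic function on the convex open set of matrices with $\Re(\tau_z{\cal M})>0$. It is nonzero when $\cal M$ is a large multiple of $\tau_z$, because the vacuum then dominates. Hurwitz's theorem gives (\ref{ly}).

Since $z^{\hat\nu}=1-\hat\nu+z\hat\nu$, Eq.~(\ref{ly}) says that the thermal average, which may be complex, satisfies $|\la\hat\nu_{i\sigma}\ra|<|1-\la\hat\nu_{i\sigma}\ra|$. That is,
\be
\Re\la\hat\nu_{i\sigma}\ra<\tfrac12 .
\label{half}
\ee

\subsection{From zeros to the gap}

Let $Z_\beta(s)=\Tr e^{-\beta(\hat H+s\hat N)}$ and $\delta>0$. Suppose that $\beta$ runs over all large integer multiples of a fixed positive number. Then
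\be
Z_\beta(s)\ne0\ \text{ for all such $\beta$ and all }\Re s>-\delta\quad\Longrightarrow\quad g\ge\delta .
\label{zgap}
\ee
Implications of this kind appear in Refs.~\cite{guerra75,rayudu26,bravyi26}. In the proof below, $C$ may depend on the finite system but not on $\beta$.

In the half-plane $|Z_\beta|\le e^{C\beta}$. Hence $C\beta-\ln Z_\beta$ is analytic there, has nonnegative real part, and is $O(\beta)$ at $s=0$. The Schwarz lemma gives $|\ln Z_\beta(s)|\le C\beta(1+|s|)^2/(\Re s+\delta)$. Fix $0<\delta'<\delta$ and put
\[
F(s)=2\ln Z_\beta(s)-\ln Z_{2\beta}(s),\qquad f(s)=\frac{F(s)}{(s+\delta+1)^2}.
\]
Then $|f|\le C\beta$ for $\Re s\ge-\delta'$.

For real $s$, let $g_1(s)\le g_2(s)\le\dots$ be the excitation energies of $\hat H+s\hat N$. They satisfy
\[
\ln\big(1+e^{-\beta g_1(s)}\big)\le F(s)\le2\sum_je^{-\beta g_j(s)},
\]
and $g_1(s)\ge s-2\|\hat H\|$ for $s\ge0$. Thus $f(s)e^{\beta(s+\delta')}$ is bounded on the real half-axis, is bounded by $C\beta$ on the line $\Re s=-\delta'$, and grows at most exponentially. We apply the Phragm\'en-Lindel\"of principle first to the two quadrants and then to the half-plane, and conclude that the bound $C\beta$ holds throughout. At $s=0$ this gives $\ln(1+e^{-\beta g})\le C\beta e^{-\beta\delta'}$. Letting $\beta\to\infty$ and then $\delta'\to\delta$ proves (\ref{zgap}).

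\section{Bose-Fermi mixture in an arbitrary lattice}
\label{arbitrary}

Let the spectrum of $-{\cal J}$ lie in $[E_c-w,E_c+w]$. Then ${\cal H}={\cal B}+{\cal T}$, where $\|{\cal T}\|\le w$ and $\cal B$ acts on site $i$ as $\vect B_i\cdot\boldsymbol\tau$, with
\[
\vect B_i=(D\cos\theta_i,-D\sin\theta_i,E_c-\mu),\qquad R=|\vect B_i|=\sqrt{D^2+(E_c-\mu)^2}.
\]
For complex $\zeta$ and $s$, the matrix ${\cal M}=u^\dagger({\cal B}+\zeta{\cal T})u+s\tau_z$ satisfies
\be
\Re(\tau_z{\cal M})\ge\min_i\vect n_i\cdot\vect B_i-|\zeta|w+\Re s .
\label{axes}
\ee
Taking $\vect n_i=\vect B_i/R$ and $\zeta=1$, we obtain from (\ref{ly}) and (\ref{zgap})
\be
g\ge\sqrt{D^2+(E_c-\mu)^2}-w .
\label{universal}
\ee
This holds for every $U\ge0$ and every pattern of phases $\theta_i$, including vortices and walls between domains of opposite chirality.

The frustrated triangular lattice shows that (\ref{universal}) is optimal. For $J_{ij}=-J<0$ on all bonds, the band is $[-3J,6J]$. Let the condensate occupy a band minimum $\vect q$, which gives the $120^\circ$ pattern. It couples $\hat a_{\vect q\uparrow}$ to $\hat a^\dagger_{\vect 0\downarrow}$, and the resulting $2\times2$ block of $\cal H$ has the eigenvalue $R-w$. Thus (\ref{universal}) is an equality at $U=0$ above the threshold $D^2=(6J-\mu)(3J+\mu)$.

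Assume now $R>w$ and consider the pseudospin $\vect M_i=-\la\hat\Psi_i^\dagger\boldsymbol\tau\hat\Psi_i\ra$ at any temperature. It determines the pairing function through $\la\hat a_{i\uparrow}\hat a_{i\downarrow}\ra=(M_i^x-iM_i^y)/2$. Choose any $\vect n_i$ with $\vect n_i\cdot\vect B_i>w$, and keep $\vect n_j=\vect B_j/R$ at the other sites. By (\ref{half}) and (\ref{axes}), the function
\[
f(\zeta)=\vect n_i\cdot\vect M_i=1-\la\hat\nu_{i\uparrow}+\hat\nu_{i\downarrow}\ra,
\]
computed with ${\cal B}+\zeta{\cal T}$, is analytic and has positive real part for $|\zeta|<\vect n_i\cdot\vect B_i/w$. This has three consequences.

First, $\vect n_i\cdot\vect M_i>0$ for all these axes. Hence $\vect M_i$ lies in the cone spanned by the ball of radius $w$ around $\vect B_i$. If $D>w$, the pairing function is nonzero and
\be
\big|\arg\la\hat a_{i\uparrow}\hat a_{i\downarrow}\ra-\theta_i\big|\le\arcsin(w/D).
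\ee

Second, for $\vect n_i=\vect B_i/R$ the atomic value is $f(0)=\sinh\beta R/(\cosh\beta R+e^{-\beta U/2})$. Harnack's inequality gives
\be
|\vect M_i|\ge\frac{R-w}{R+w}\tanh\frac{\beta R}{2}.
\ee

Third, the slaving is local. Fix $w/R<\lambda<1$. If $\vect n_i\cdot\vect B_i\ge w/\lambda$, Carath\'eodory's inequality bounds the $k$th Taylor coefficient of $f$ by $2\lambda^k$. For nearest-neighbor tunneling this coefficient is a sum of cumulants in a product state, so it involves only sites within $k$ steps of $i$. Three independent axes then determine $\vect M_i$. Consequently, changing the phases or the boundary beyond distance $r$, with $E_c$ and $w$ fixed, changes $\vect M_i$ by $O(\lambda^r)$. The estimate is uniform in $U$, $\beta$ and the volume.

\section{Bose-Fermi mixture in a triangular lattice}
\label{triangular}

\subsection{Gap of the interacting system}

Let $\vect a_1,\vect a_2,\vect a_3$ be nearest-neighbor vectors with zero sum. We take a plane-wave condensate $\theta_i=\vect q\cdot\vect r_i$ and the dispersion relation
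\[
E(\vect k)=-2\sum_{j=1}^3|J_j|\cos(\vect k\cdot\vect a_j-\varphi_j),\qquad 0<|J_j|\le J .
\]
The staggered flux is $\Phi=\sum_j\varphi_j$. The substitution $\hat a_{i\sigma}\to e^{i\vect q\cdot\vect r_i/2}\hat a_{i\sigma}$ makes the pair field uniform. We impose periodic boundary conditions on the new operators, on a torus of $L\times L$ sites. Then ${\cal H}(\vect k)=\xi_a+\xi_s\tau_z+D\tau_x$, where
\[
\xi_s=-2\sum_j|J_j|\cos\chi_j\cos(\vect k\cdot\vect a_j)-\mu,\qquad
\xi_a=2\sum_j|J_j|\sin\chi_j\sin(\vect k\cdot\vect a_j),
\]
and $\chi_j=\vect q\cdot\vect a_j/2-\varphi_j$. At $U=0$ the quasi-particle energies and their minimum over the Brillouin zone are
\be
\varepsilon_{\vect k}=\xi_a+\sqrt{\xi_s^2+D^2},\qquad g_0=\min_{\vect k}\varepsilon_{\vect k}.
\ee
For $g_0<0$ the free fermions form a gapless superfluid.

We use the same axis $\vect n=(\cos\vartheta,0,\sin\vartheta)$ on all sites, with $|\vartheta|\le\pi/2$. Up to a constant,
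\be
\hat H=\sum_{ij\sigma}h_{ij}\hat c^\dagger_{i\sigma}\hat c_{j\sigma}
+\sum_{ij}\left(b_{ij}\hat c^\dagger_{i\uparrow}\hat c^\dagger_{j\downarrow}+{\rm h.c.}\right)
+\frac U2\hat N-U\sum_i\hat\nu_{i\uparrow}\hat\nu_{i\downarrow},
\label{rotated}
\ee
where $h$ and $b$ are nearest-neighbor matrices with Fourier transforms
\[
h(\vect k)=\xi_a+D\cos\vartheta+\xi_s\sin\vartheta,\qquad
b(\vect k)=D\sin\vartheta-\xi_s\cos\vartheta=b(-\vect k).
\]
We fix $\vartheta$ so as to maximize $\min_{\vect k}h(\vect k)$. As a function of $\sin\vartheta$ this minimum is strictly concave and has infinite slope at both ends. The optimal $\vartheta$ is therefore unique and has $\cos\vartheta>0$. Our only assumption is that at this angle
\be
\sin^2\vartheta\,\sin\Phi+\cos^2\vartheta\,\sin\chi_1\sin\chi_2\sin\chi_3\ne0 .
\label{cond}
\ee
For $\Phi=0$ or $\pi$ it holds for all $\mu$ and $D$, provided no $\sin\chi_j$ vanishes. This includes the $120^\circ$ condensate of Sec.~\ref{arbitrary}. It also includes the example of Ref.~\cite{sacha12}, for which $\Phi=\pi$ and $(\chi_1,\chi_2,\chi_3)=-(2\pi/3,7\pi/24,\pi/24)$.

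The main result is the following. {\it Assume (\ref{cond}). There is a number $\kappa>0$, independent of $U$ and $L$ and continuous in the other parameters, and there are absolute constants $c,C>0$, such that for every $U>0$ and every $L\ge C\max(1,J/U)$}
\be
g_0+\delta_U\;\le\;g\;\le\;\max(g_0,0)+\frac U2+\frac{CJ}{L},\qquad
\delta_U=c\,\kappa\,\min\left(1,\frac UJ\right)^6 .
\label{main}
\ee
{\it Whenever $g_0+\delta_U>0$, the unique ground state has, in the original gauge,}
\be
\la\hat a_{i\uparrow}\hat a_{i\downarrow}\ra={\cal A}\,e^{i\vect q\cdot\vect r_i},\qquad{\cal A}>0 .
\label{slaved}
\ee

To see what this implies, note that $g_0$ is continuous and strictly increasing in $D$. It vanishes at
\[
D_0^2=\max_{\vect k}\,[E(\vect k)-\mu][\mu-E(\vect q-\vect k)],
\]
if this number is positive. Let (\ref{cond}) hold for $D\ge D_0$. Then for every $U>0$ the interacting fermions are gapped for all $D\ge D_0$ and also in an interval below $D_0$, where the free fermions are gapless. The upper bound in (\ref{main}) shows that no larger range of $D$ remains gapped as $U\to0$.

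The rest of this section is the proof. From now on $C$ denotes absolute constants.

\subsection{The lowest quasi-particle mode}

We first show that $h(\vect k)$ has a unique minimizer $\vect k_*$ and that
\be
h(\vect k_*)=g_0,\qquad b(\vect k_*)=0,\qquad
h(\vect k)-g_0\ge\kappa\sum_j\big|e^{i\vect k\cdot\vect a_j}-e^{i\vect k_*\cdot\vect a_j}\big|^2 .
\label{bottom}
\ee
Up to a constant, $h(\vect k)=2\Re\sum_jz_je^{i\vect k\cdot\vect a_j}$ with $z_j=-|J_j|(\sin\vartheta\cos\chi_j+i\sin\chi_j)$. Since $\sum_j\chi_j=-\Phi$, the number $\Im(z_1z_2z_3)$ equals $|J_1J_2J_3|$ times the left side of (\ref{cond}). It is therefore nonzero.

Let $\vect k_*$ be any minimizer and $\zeta_j=z_je^{i\vect k_*\cdot\vect a_j}$. Stationarity means that the three numbers $\Im\zeta_j$ have a common value $\lambda$. Write $e^{i(\vect k-\vect k_*)\cdot\vect a_j}=x_j^*x_{j+1}$, with $|x_j|=1$ and indices modulo 3. Then
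\[
h(\vect k)-h(\vect k_*)=Q(x)\equiv-\sum_j\left[\Re\zeta_j\,|x_{j+1}-x_j|^2+2\lambda\,\Im(x_j^*x_{j+1})\right].
\]
The Hermitian form $Q$ on $\mathbb C^3$ is unchanged when the triangle $(x_1,x_2,x_3)$ is translated in the complex plane. It is nonnegative on triangles inscribed in the unit circle. Every nondegenerate triangle has a circumcircle, so translation, scaling and continuity give $Q\ge0$ on all of $\mathbb C^3$.

The off-diagonal entries of $Q$ satisfy $Q_{12}Q_{23}Q_{31}=\zeta_1\zeta_2\zeta_3=z_1z_2z_3$. This product would be real if $Q$ had rank at most one. Hence the kernel of $Q$ consists only of constant vectors, and $Q\ge\kappa\sum_j|x_{j+1}-x_j|^2$ with $\kappa>0$. In particular $\vect k_*$ is unique. We take the largest such $\kappa$. It is continuous in the parameters because $\vartheta$ and $\vect k_*$, being unique, are continuous. Also $\kappa\le3J$, because $h$ varies by at most $12J$.

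Since the minimizer is unique, $\min_{\vect k}h$ is differentiable in $\vartheta$, with derivative $-b(\vect k_*)$. At the optimal angle this vanishes. Together with $\cos\vartheta>0$ it gives $h(\vect k_*)=\varepsilon_{\vect k_*}$. As $\varepsilon_{\vect k}\ge h(\vect k)$ for all $\vect k$, we have $h(\vect k_*)=g_0$, and (\ref{bottom}) follows.

Equations (\ref{ly}) and (\ref{zgap}) now give $g\ge g_0$. It remains to obtain the strict gain $\delta_U$.

\subsection{Weakly coupled blocks}
\label{blocks}

We need a perturbative criterion that allows non-Hermitian operators. Its proof follows Yarotsky's expansion for relatively bounded perturbations \cite{yarotsky06}.

Tile the torus with a grid of at least $3\times3$ blocks $X$. Let $\bar X$ consist of $X$ and its eight neighbors, and let $\hat\Pi_X$ project on the vacuum of $X$. Consider $\hat H'=\sum_X(\hat K_X+\hat W_X)$, where all terms are even in the fermions. The operator $\hat K_X$ acts on $X$, is normal, and annihilates the vacuum. The operator $\hat W_X$ acts on $\bar X$. Suppose that for some $m>0$ and in every normalized state
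\be
\hat G_X\equiv\Re\hat K_X\ge m(1-\hat\Pi_X),\qquad
|\la\hat W_X\ra|\le\eta\Big(m+\sum_{X'\in\bar X}\la\hat G_{X'}\ra\Big).
\label{relative}
\ee
There are absolute constants $\eta,t_0>0$ such that (\ref{relative}) implies $\Tr e^{-\beta\hat H'}\ne0$ for $\beta=nt_0/m$ and all integers $n\ge n_0$. Here $n_0$ depends only on the size of the blocks.

To prove this, let $I$ be a set of blocks, let $\bar I=\bigcup_{X\in I}\bar X$, and put
\[
\hat T_I(z)=\exp\Big[-\frac{t_0}{m}\Big(\sum_{X\in\bar I}\hat K_X+\sum_{X\in I}z_X\hat W_X\Big)\Big].
\]
Each block belongs to nine of the sets $\bar X$. For $|z_X|\le\varrho=1/(9\eta)$, Eq.~(\ref{relative}) therefore gives $\|\hat T_I(z)\|\le e^{t_0|I|/9}$. Let $\hat T_I$ be obtained from $\hat T_I(z)$ by taking, in each variable, the difference of the values at $1$ and $0$. Cauchy's formula gives
\[
\|\hat T_I\|\le\left(\frac{e^{t_0/9}}{\varrho-1}\right)^{|I|}\le e^{-t_0|\bar I|},
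\]
if $\eta$ is small enough for the given $t_0$. By inclusion and exclusion,
\[
e^{-t_0\hat H'/m}=\sum_I\hat T_I\prod_{X\notin\bar I}(\hat\Pi_X+\hat Q_X),\qquad
\hat Q_X=e^{-t_0\hat K_X/m}-\hat\Pi_X,\qquad\|\hat Q_X\|\le e^{-t_0}.
\]

We insert this identity in each of the $n$ time slices and expand. A cell, that is, a block in a given slice, is called occupied unless it carries $\hat\Pi_X$. Two cells are adjacent if they are neighboring blocks in one slice or the same block in consecutive slices. The connected sets $\Gamma$ of occupied cells are the polymers.

The trace factorizes over the polymers. Indeed, $\hat T_I$ factorizes over the components of $\bar I$, and two polymers that use the same block at different times are separated by projections on its vacuum. Each polymer can therefore be given its own copy of that block. No fermionic signs arise, because all the operators and the vacuum are even.

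Let $d$ be the largest dimension of the Fock space of a block. In the slice where $\Gamma$ has the fewest cells, its operator has rank at most $d^{|\Gamma|/n}$. There are at most $2^{|\Gamma|}$ choices of the sets $I$ that produce $\Gamma$. For $n\ge\max(3,\ln d)$, the total weight of $\Gamma$ is thus at most $(2e^{1-t_0})^{|\Gamma|}$ in modulus. Each cell is adjacent to ten others. For a large absolute $t_0$ the Koteck\'y-Preiss criterion \cite{kotecky86} holds, so the trace is the exponential of a convergent series and is nonzero.

\subsection{Beyond the Lee-Yang threshold}

Choose blocks spanned by $\vect a_1$ and $\vect a_2$, with sides between $\ell$ and $2\ell$. This is possible for $L\ge3\ell$. In each block we single out the mode
\[
\phi_X(i)=|X|^{-1/2}e^{i\vect k_*\cdot\vect r_i},\qquad i\in X,
\]
where $|X|$ is the number of sites. Let $P$ be the one-particle projector on the orthogonal complement of all the $\phi_X$. Let $\hat N_P=\sum_X\hat N_{P,X}$ count the fermions in that complement.

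In real space, the inequality in (\ref{bottom}) bounds $h-g_0$ from below by $\kappa$ times a lattice Laplacian acting on $e^{-i\vect k_*\cdot\vect r_i}f_i$, where $f$ is the one-particle wave function. We keep only the bonds along $\vect a_1$ and $\vect a_2$ that lie inside blocks. The lowest nonzero eigenvalue of the resulting Laplacian is at least $4\sin^2(\pi/4\ell)\ge\ell^{-2}$. Hence
\be
h-g_0\ge y_0P,\qquad y_0=\kappa/\ell^2 .
\label{slack}
\ee

Now introduce two complex parameters,
\[
\hat H(v,y)=\hat H+(v-g_0)\hat N+y\hat N_P ,
\]
with $\hat H$ given by (\ref{rotated}). The physical system has $v=g_0$ and $y=0$. The pairing terms drop out of $\Re(\tau_z{\cal M})$. Therefore (\ref{ly}) and (\ref{slack}) show that $Z(v,y)=\Tr e^{-\beta\hat H(v,y)}$ has no zeros for
\be
\Re v>0,\qquad\Re y>-y_0 .
\label{tube1}
\ee

A second zero-free region lies at large $\Re y$. There the fermions are confined to the modes $\phi_X$. They are so dilute that the last term of (\ref{rotated}) is small, while the term $U\hat N/2$ still gives them a gap. To make this precise we put
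\[
\hat K_X=\left(v+\tfrac U2\right)\hat N_X+y\hat N_{P,X},
\]
where $\hat N_X$ counts the fermions in $X$. We collect in $\hat W_X$ the terms with $i\in X$ of the sums containing $(h-g_0)_{ij}$, $b_{ij}$ and $\hat\nu_{i\uparrow}\hat\nu_{i\downarrow}$. By (\ref{bottom}), all entries of $h-g_0$ and $b$ are at most $6J$ in modulus.

For $i\in X$ write $\hat c_{i\sigma}=\phi_X(i)\hat l_{X\sigma}+\hat d_{i\sigma}$, where $\hat l_{X\sigma}$ annihilates the mode $\phi_X$. Then $\sum_{i\in X,\sigma}\hat d^\dagger_{i\sigma}\hat d_{i\sigma}=\hat N_{P,X}$. In a normalized state $\psi$, let $\rho=\sum_{X'\in\bar X}\la\hat N_{P,X'}\ra$. There are three kinds of contribution to $\la\hat W_X\ra$.

(i) Quadratic terms that contain only the operators $\hat l$. We have $h(\vect k_*)=g_0$ and $b(-\vect k_*)=0$. Hence $(h-g_0)\phi_{X'}$ and $b\,\phi^*_{X'}$ vanish except on $O(\ell)$ sites next to the boundary of $X'$, where they are $O(J/\ell)$. Their overlaps with $\phi_X$ are $O(J/\ell)$, so these terms contribute at most $CJ/\ell$.

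(ii) Quadratic terms that contain some $\hat d$ or $\hat d^\dagger$. After anticommuting two creation or two annihilation operators if necessary, each such term is bounded by $CJ\|\hat d_{i\sigma}\psi\|$. Each $\hat d_{i\sigma}$ occurs a bounded number of times. By the Cauchy-Schwarz inequality the sum is at most $CJ\ell\sqrt\rho\le CJ(\ell^{-1}+\ell^3\rho)$.

(iii) The quartic term. Here $\|\hat c_{i\downarrow}\hat c_{i\uparrow}\psi\|\le\|\hat d_{i\uparrow}\psi\|+\|\hat d_{i\downarrow}\psi\|+|X|^{-1}$. Squaring and summing over $i\in X$ gives a contribution of at most $3U(\rho+\ell^{-2})$.

Altogether,
\[
|\la\hat W_X\ra|\le C\left[\frac J\ell+\frac U{\ell^2}+(J\ell^3+U)\rho\right].
\]
We choose $\ell=\lceil C'\max(1,J/U)\rceil$ and $Y=C'(J\ell^3+U)$, with a large absolute constant $C'$. Then (\ref{relative}) holds with $m=U/4$ whenever
\be
\Re v>-U/4,\qquad\Re y>Y .
\label{tube2}
\ee
Thus $Z\ne0$ in this region for $\beta=4nt_0/U$ and $n\ge n_0$.

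Neither (\ref{tube1}) nor (\ref{tube2}) restricts the imaginary parts of $v$ and $y$. Their union is a tube over a connected open subset of $\mathbb R^2$. Bochner's theorem states that a function analytic in such a tube extends analytically to the tube over the convex hull \cite{bochner38}. (The enlargement of zero-free regions by analytic completion goes back at least to Ref.~\cite{lebowitz68}.) We apply the theorem to $1/Z$. The identity $Z\cdot(1/Z)=1$ persists under continuation, so $Z$ has no zeros in the larger tube either.

The segment joining the corners $(0,-y_0)$ and $(-U/4,Y)$ crosses $y=0$ at a negative value of $v$. We conclude that
\be
Z(v,0)\ne0\quad\text{for}\quad\Re v>-\frac U4\,\frac{y_0}{Y+y_0}.
\label{hull}
\ee
With our choices, and with $\kappa\le3J$,
\[
\frac U4\,\frac{y_0}{Y+y_0}\ge\frac{U\kappa}{8C'\ell^2(J\ell^3+U)}\ge c\,\kappa\min\left(1,\frac UJ\right)^6=\delta_U .
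\]
Since $\hat H(g_0+s,0)=\hat H+s\hat N$, Eq.~(\ref{zgap}) gives $g\ge g_0+\delta_U$ whenever the right side is positive. Otherwise there is nothing to prove. This establishes the lower bound in (\ref{main}).

\subsection{Upper bound and pairing function}

The upper bound follows from the standard second-moment sum rule. We may assume that the ground state $\Omega$ is unique, so that it has definite fermion parity. Let $\hat\alpha=\sum_i\hat\alpha_i$ annihilate a free quasi-particle of energy $\varepsilon_{\vect k}$, where $\hat\alpha_i$ acts on site $i$ and $\{\hat\alpha,\hat\alpha^\dagger\}=1$. Then
\[
[\hat\alpha,\hat H]=\varepsilon_{\vect k}\hat\alpha+\frac U2\hat\alpha',\qquad
\hat\alpha'=\sum_i\hat\alpha_i(2\hat\pi_i-1),\qquad\{\hat\alpha',\hat\alpha'^\dagger\}=1 .
\]
Both $\hat\alpha\Omega$ and $\hat\alpha^\dagger\Omega$ are orthogonal to $\Omega$, and their squared norms add up to one. Hence
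\[
g\le\left(\|[\hat\alpha,\hat H]\Omega\|^2+\|[\hat\alpha,\hat H]^\dagger\Omega\|^2\right)^{1/2}\le|\varepsilon_{\vect k}|+\frac U2 .
\]
Because $\varepsilon_{\vect k}+\varepsilon_{-\vect k}>0$, the function $\varepsilon_{\vect k}$ takes the value $\max(g_0,0)$ somewhere in the Brillouin zone. At the nearest allowed quasi-momentum it differs from this value by at most $CJ/L$. This completes the proof of (\ref{main}).

Now let $g_0+\delta_U>0$, and work in the gauge where the pair field is uniform. The unique ground state is translation invariant, so $\hat S=\sum_i\hat a_{i\uparrow}\hat a_{i\downarrow}$ has expectation $N_s{\cal A}$. The pair term of $\hat H$ is $-D(\hat S+\hat S^\dagger)$. Multiplying $\hat S$ by any phase factor produces a unitarily equivalent Hamiltonian. The variational principle then forces $\cal A$ to be real and nonnegative.

Suppose ${\cal A}=0$. Then $\Omega$ is a ground state for every such phase. It is therefore annihilated by $\hat S$, by $\hat S^\dagger$ and by their commutator, which gives $\hat N\Omega=N_s\Omega$. By (\ref{hull}) and (\ref{zgap}), $\hat H+s\hat N$ has a unique ground state for every $s\ge0$. By continuity this state would always be $\Omega$. That is impossible, since it tends to the vacuum as $s\to\infty$. This proves (\ref{slaved}).

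The gap is uniform in $L$, so connected pair correlations decay exponentially \cite{hastings06}. In particular, no second pairing wave vector, of the kind found numerically at weak boson-fermion coupling in Ref.~\cite{sacha12}, can carry long-range order in this regime.

For very strong attraction, the criterion of Sec.~\ref{blocks} also recovers the usual atomic-limit estimate. Take single-site blocks, axes along $\vect B_i$ with $E_c=0$, and $\hat K_i=v\hat N_i+U\hat\pi_i/2$. Each tunneling term changes the parity of site $i$, so $|\la\hat W_i\ra|\le CJ\la\hat\pi_i\ra^{1/2}$. Then (\ref{relative}) holds for $\Re v\ge m=C'J^2/U$. Equation (\ref{zgap}) gives $g\ge\sqrt{D^2+\mu^2}-C'J^2/U$ for any condensate phases.

\section{Conclusions}

We have proved that fermions with complex tunneling amplitudes are slaved by a sufficiently strongly coupled molecular condensate, without the BCS approximation and at any strength of the attraction. On an arbitrary lattice, the condition $\sqrt{D^2+(E_c-\mu)^2}>w$ guarantees a gap and, at every temperature, a pseudospin that follows the local field. The frustrated triangular lattice shows that this condition is optimal among those that involve only the band edges and hold for all $U$.

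For a plane-wave condensate in the triangular lattice, under condition (\ref{cond}), the gap of the free fermions is a strict lower bound on the many-body gap. Every attraction moves the boundary of the gapped phase into the gapless region of the free system. This effect, seen at the BCS level in Ref.~\cite{sacha12}, lies outside the reach of the Lee-Yang theorem alone.

The gain $\delta_U$ is very small at weak coupling, and it does not reproduce the numerical BCS threshold. First-order perturbation theory suggests a gain linear in $U$, as in our upper bound, but we have not proved this. We have also not shown that the gapless superfluid survives interactions, and quantum fluctuations of the molecules remain outside the model.

\end{document}
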